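\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\calv}{\mathcal{V}}
\newcommand{\FS}{\mathit{FS}}
\newcommand{\CAT}{\operatorname{CAT}}
\newcommand{\CVCYC}{\mathcal{C}\mathrm{vcy}}
\newcommand{\COP}{\mathcal{C}\mathrm{op}}
\newcommand{\fold}[1]{d_{#1\text{-}\mathrm{fol}}}
\DeclareMathOperator{\Ret}{Ret}
\DeclareMathOperator{\ends}{ends}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\interior}{int}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1.}}

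\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\title{Almost equivariant maps for all $\CAT(0)$ td-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct continuous almost equivariant maps, relative to the covirtually cyclic subgroups, for every proper cocompact action of a td-group on a proper $\CAT(0)$-space. This removes three hypotheses from a theorem of Bartels and L\"uck: finite dimension, smoothness, and an assumption on the flow space. We also show that this assumption holds for every smooth action. The results apply to the K-theoretic Farrell--Jones conjecture, both for td-groups acting on buildings and for discrete groups acting on $\CAT(0)$-spaces of infinite dimension.
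\end{abstract}

\maketitle

\section{Introduction}

The Farrell--Jones conjecture~\cite{FJ} predicts that the K-theory of a group ring is assembled from the K-theory of the group rings of virtually cyclic subgroups. Bartels and L\"uck~\cite{BL-K} formulated analogues for Hecke algebras of totally disconnected groups and proved them for reductive $p$-adic groups. Their geometric input is the main theorem of~\cite{BL}, which provides almost equivariant maps from a $\CAT(0)$-space to a join of bounded dimension.

That theorem has three hypotheses beyond properness and cocompactness. The space must have finite dimension. The action must be smooth, that is, have open point stabilizers. And the stabilizers of periodic geodesics must satisfy~\cite[Assumption~2.7]{BL}, which is verified there for Bruhat--Tits buildings. It is left open in~\cite[Remark~1.6]{BL} whether this assumption always holds, and whether the theorem is true without it. We answer both questions positively, and we remove the other two hypotheses as well.

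\subsection{Discrete case}
For discrete groups only the hypothesis on the dimension is a restriction. It is present in the proofs of the Farrell--Jones conjecture for $\CAT(0)$-groups~\cite{BL-flow,BL-Borel,Wegner}, where it bounds the dimension of two things: the covers of the flow space, and the balls used for the transfer. Bunke, Kasprowski and Winges~\cite{BKW} showed that K-theory does not need the second bound. We obtain the first bound without the hypothesis.

\begin{theorem}\label{thm:discrete}
Let $\Gamma$ be a discrete group that acts properly, cocompactly and isometrically on a proper $\CAT(0)$-space, of finite or infinite dimension. Then $\Gamma$ satisfies the K-theoretic Farrell--Jones conjecture with coefficients and finite wreath products.
\end{theorem}

\subsection{The setup}
Let $G$ be a td-group, that is, a second countable, locally compact, totally disconnected Hausdorff group. Let $(X,d)$ be a proper $\CAT(0)$-space on which $G$ acts continuously, isometrically, properly and cocompactly. These are our only standing hypotheses. Such an action can fail to be smooth even if it is minimal~\cite{CM2}.

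Choose $b\in X$. We denote by $B_R$ the closed $R$-ball about $b$ and by $\pi_R\colon X\to B_R$ the radial projection. Choose also a left invariant proper metric $d_G$ inducing the topology of $G$. The family $\CVCYC$ consists of the closed subgroups of $G$ that are compact or have a compact, relatively open, normal subgroup with infinite cyclic quotient.

\subsection{Foliated distance}
The following notions are from~\cite{BL}. For a closed subgroup $V$, the notation $\fold{V}(g,g')<(\beta,\eta)$ means that $g^{-1}g'=vk$ with $v\in V$, $d_G(e,v)<\beta$ and $d_G(e,k)<\eta$. For $\calv\subseteq\CVCYC$, the space $J^N_\calv(G)^\wedge$ is the join of $N+1$ copies of $G\times\calv$. Its points are written
\[
 y=[t_0(g_0,V_0),\dots,t_N(g_N,V_N)],\qquad t_i\ge0,\quad \textstyle\sum_i t_i=1,
\]
and $G$ acts by left multiplication on the $g_i$. The notation $\fold{J}(y,y')<(\beta,\eta,\epsilon)$ means that $|t_i-t_i'|<\epsilon$ for all $i$, and that $V_i=V_i'$ and $\fold{V_i}(g_i,g_i')<(\beta,\eta)$ whenever $\max\{t_i,t_i'\}\ge\epsilon$. By a \emph{finite subcomplex} we mean the join of $N+1$ finite subsets of $G\times\calv$.

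\subsection{Statement of main result}

\begin{theorem}[Main Theorem]\label{thm:main}
There is $N\in\IN$ with the following property. Given a compact set $M\subseteq G$ and $\epsilon>0$, one can choose $\beta>0$ and a finite set $\calv\subseteq\CVCYC$ such that for all $\eta,L>0$ there exist $R>0$ and $f\colon X\to J^N_\calv(G)^\wedge$ with:
\begin{enumerate}
\item\label{main:equiv} $\fold{J}(f(gx),gf(x))<(\beta,\eta,\epsilon)$ for all $x\in B_{R+L}$ and $g\in M$;
\item\label{main:radial} $f\circ\pi_R=f$;
\item\label{main:cont} $f$ is a continuous map to a finite subcomplex.
\end{enumerate}
\end{theorem}

One can take $N=49D^4$, where $D$ is the packing constant defined in Subsection~\ref{subsec:constants}. Cocompactness cannot be dropped, see Example~\ref{ex:cusp}.

\begin{remark}[Comparison]
The order of the quantifiers,
\[
 \exists N\;\forall M,\epsilon\;\exists\beta,\calv\;\forall\eta,L\;\exists R,f,
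\]
and conclusion~\ref{main:equiv} are as in~\cite[Theorem~1.2]{BL}. The map constructed there need not be continuous. Instead it satisfies $\fold{J}(f(x),f(x'))<(\beta,\eta,\epsilon)$ if $x'=\pi_{R'}(x)$ with $x\in B_{R+L}$, $R'\ge R$, and also if $d(x,x')$ is small enough. Both estimates follow from~\ref{main:radial} and~\ref{main:cont}, because $B_R$ is compact. So our conclusion is stronger even for reductive $p$-adic groups.
\end{remark}

\subsection{The assumption on the flow space}
Let $\FS$ be the flow space of $X$ and $\Phi$ its flow, see Section~\ref{sec:flow}. For $c\in\FS$ let $V_c$ be the group of all $g\in G$ with $gc\in\Phi_\IR(c)$. Let $\tau_c$ be the infimum of all $t>0$ such that $\Phi_t(c)=gc\neq c$ for some $g\in G$. The conclusion of the next theorem is~\cite[Assumption~2.7]{BL}.

\begin{theorem}\label{thm:assumption}
Suppose that the action is smooth. Then there is a compact set $\FS_0\subseteq\FS$ with $G\cdot\FS_0=\FS$ such that, for every $\ell>0$, every $c_0\in\FS_0$ has a neighborhood $U$ in $\FS_0$ with $V_c\subseteq V_{c_0}$ for all $c\in U$ satisfying $\tau_c\le\ell$.
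\end{theorem}

Consider a building whose type is a Coxeter matrix over a finite set, with a cofinite smooth proper action of a td-group. According to~\cite[Remark~1.12]{BL-K}, the proof of the Farrell--Jones conjectures given there applies to this group, provided that the action on the $\CAT(0)$-realization satisfies the assumption. Relying on that remark for the K-theoretic part, we obtain the following.

\begin{corollary}
A td-group with a cofinite smooth proper action on such a building satisfies the $\CVCYC$- and the $\COP$-Farrell--Jones conjecture of~\cite{BL-K}. This includes the complete Kac--Moody groups over finite fields.
\end{corollary}

\begin{remark}[Strategy of the proof]
As in~\cite{BL}, we map $X$ to $\FS$ and use covers that are long in the direction of the flow. The assumption on the flow space is replaced by a closing lemma for elements of $G$. This lemma comes from Willis' theory of tidy subgroups~\cite{Willis} and is essentially~\cite[Lemma~3.3]{CRW}.

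The covers of Kasprowski and R\"uping~\cite{KR} are not available, since $G\backslash\FS$ may have infinite dimension. But $\partial X$ has finite dimension, by an argument of Swenson~\cite{Swenson}. We therefore first build covers whose members are thin only in the direction of $\partial X\times\partial X$, and have a fixed width across each family of parallel lines. For this we adapt the packing method of Bartels~\cite{Bartels}, which goes back to Sauer and to~\cite{KR}. The isotropy groups that occur are compact-by-abelian. One real valued function from the flat torus theorem then cuts them down to covirtually cyclic groups. Finally, distance from $b$ singles out one period on each periodic piece, and this makes $f$ continuous.
\end{remark}

\begin{remark}[What is not proved]
We have not adapted the K-theoretic arguments of~\cite{BL-K} to $\CAT(0)$-spaces other than buildings. We do not obtain an L-theoretic version of Theorem~\ref{thm:discrete}, and we do not claim that our $N$ is optimal.
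\end{remark}

\tableofcontents

\section{The flow space $\FS$}\label{sec:flow}

\subsection{Generalized geodesics}
The points of $\FS$ are the continuous maps $c\colon\IR\to X$ that are isometric on some closed interval, possibly unbounded or a point, and locally constant outside it. One sets
\[
 \Phi_s(c)(t)=c(s+t),\qquad d_\FS(c,c')=\tfrac12\int_\IR d(c(t),c'(t))\exp(-|t|)\,dt .
\]
The metric $d_\FS$ is proper and induces the topology of uniform convergence on compact sets. The flow is continuous and the map $c\mapsto c(0)$ is proper. The action of $G$ on $\FS$ is isometric, proper and cocompact, and commutes with $\Phi$. These facts need only that $X$ is proper, see~\cite[Section~1]{BL-flow} and~\cite[Lemmas~2.1--2.3]{BL}. Since elements of $\FS$ are $1$-Lipschitz,
\begin{equation}\label{eq:window}
 d_\FS(c,c')\le \max_{|t|\le T}d(c(t),c'(t))+2\exp(-T).
\end{equation}

A \emph{line} is an isometric embedding $\IR\to X$. The lines form a closed subspace $\FS_\infty$. A line $c$ has endpoints $\ends(c)=(c(-\infty),c(\infty))$ in $Z:=\partial X\times\partial X$, and these depend continuously on $c$. Two lines are \emph{parallel} if they have the same endpoints in this order. For $c\in\FS$ and $y\in X$ put
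\[
 \hgt_c(y):=\lim_{t\to\infty}\big(d(c(-t),y)-d(c(-t),c(0))\big).
\]
This is $G$-invariant and $1$-Lipschitz in $y$. It is continuous at every point of $\FS_\infty\times X$. Indeed, $c\mapsto c(-\infty)\in\overline X$ is continuous at lines, and $d(z,y)-d(z,y')$ extends continuously to $z\in\overline X$ by~\cite[II.8.13]{BH}.

\subsection{Constants}\label{subsec:constants}
Fix a closed ball $X_0$ about $b$ such that the translates of its interior cover $X$. We will often use that compact subgroups of $G$ have fixed points in $X$.

\begin{lemma}\label{lem:r0}
There are $r_0>0$ and a finite set $\calk_0$ of compact open subgroups such that, for every $x\in X_0$, the set $\{g\mid d(gx,x)\le r_0\}$ lies in a member of $\calk_0$. In particular, an element that moves some point of $X$ by at most $r_0$ is elliptic.
\end{lemma}

\begin{proof}
The compact group $G_x$ normalizes some compact open subgroup, so it lies in a compact open subgroup $K_x$. The compact sets $\{g\mid d(gx,x)\le 3s\}$ decrease to $G_x$ as $s\to0$, so one of them lies in $K_x$. For this $s$, the group $K_x$ contains $\{g\mid d(gx',x')\le s\}$ whenever $d(x,x')<s$. Now use compactness of $X_0$.
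\end{proof}

Choose a compact open subgroup $K_*$ that lies in all members of $\calk_0$ and moves each point of $X_0$ by at most $r_0/2$. Put
\[
 m_0:=\max\{[K:K_*]\mid K\in\calk_0\},\qquad r:=r_0/(100m_0).
\]
By cocompactness there is $D\in\IN$ such that every closed ball of radius $4r$ in $X$ is a union of $D$ sets of diameter at most $r$.

\subsection{Thin sets}
For $g\in G$ and a compact open subgroup $K$ let $K(g):=\bigcap_{i\in\IZ}g^iKg^{-i}$. This is a compact group normalized by $g$. A \emph{type} is a pair $(\gamma,K)$ in which $K$ is a compact open subgroup and $\gamma$ is trivial or hyperbolic. The group $V(\gamma,K):=\langle\gamma\rangle K(\gamma)$ then belongs to $\CVCYC$.

For $C\subseteq\FS$ we write
\[
 C^a:=\Phi_{[-a,a]}(C),\qquad \Ret(C):=\{g\in G\mid gC\cap C\ne\emptyset\}.
\]
A finite family $(W_j)$ of subsets of $\FS$ has \emph{order at most $m$} if each point of $\FS$ lies in $G\cdot W_j$ for at most $m$ indices $j$.

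\begin{definition}\label{def:thin}
Let $n\in\IN$ and let $K'$ be a compact open subgroup. A compact set $W\subseteq\FS$ is \emph{$(n,K')$-thin of type $(\gamma,K)$} if
\begin{enumerate}
\item\label{thin:ret} $\Ret(W)\subseteq\bigcup_{|i|\le n}\gamma^iK(\gamma)K'$;
\item\label{thin:ht} in case $\gamma\neq e$, all $c\in W$ and $y\in Kb$ satisfy $\hgt_c(\gamma^ny)>0$, and $\hgt_c(\gamma^iy)<0$ for $-3n\le i\le-n$.
\end{enumerate}
\end{definition}

Compact subsets of thin sets are thin. Condition~\ref{thin:ht} serves only to make $f$ continuous.

\begin{lemma}\label{lem:thicken}
Let $(W_j)$ be a finite family of order at most $m$ of $(n,K')$-thin subsets of $\FS_\infty$. Then the $W_j$ have compact neighborhoods in $\FS$ that are $(n,K')$-thin of the same types and form a family of order at most $m$.
\end{lemma}

\begin{proof}
Let $W_j(\delta)$ be the closed $\delta$-neighborhood. As $\delta\to0$, the compact sets $\Ret(W_j(\delta))$ decrease to $\Ret(W_j)$, and the images of $W_j(\delta)$ in $G\backslash\FS$ decrease to the image of $W_j$. The right hand side of~\ref{thin:ret} is open. So~\ref{thin:ret} and the bound on the order hold for small $\delta$. So does~\ref{thin:ht}, by continuity of $\hgt$.
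\end{proof}

\section{Factorization over the flow space}\label{sec:factor}

\subsection{Long thin covers}
The Main Theorem will be deduced from the following result, which is proved in Section~\ref{sec:dimension}.

\begin{theorem}\label{thm:cover}
For every $a\ge3r$ there are $n\in\IN$ and a finite set $\calt$ of types with the following property. For every compact open subgroup $K'$ there is a finite family $(C_j)$ of compact subsets of $\FS_\infty$ such that
\begin{enumerate}
\item the sets $G\cdot C_j$ cover $\FS_\infty$;
\item the family $(C_j^a)$ has order at most $48D^4$;
\item each $C_j^a$ is $(n,K')$-thin of some type in $\calt$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the Main Theorem using Theorem~\ref{thm:cover}}
Put $N:=49D^4$, and let $M$ and $\epsilon$ be given.

\step{Step 1: constants}
Choose $\alpha>0$ with $d(gb,b)\le\alpha$ for all $g\in M$, and $a>\max\{3r,\alpha,6\alpha/\epsilon\}$. Theorem~\ref{thm:cover}, applied to $2a$, gives $n$ and $\calt$. Add to $\calt$ the types $(e,K)$ with $K\in\calk_0$. Let $\calv$ consist of the groups $V(\gamma,K)$ with $(\gamma,K)\in\calt$. Choose $\beta$ so that $d_G(e,v)<\beta$ for all $v\in\gamma^iK(\gamma)$ with $|i|\le3n$ and $(\gamma,K)\in\calt$.

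Now let $\eta$ and $L$ be given. For each $(\gamma,K)\in\calt$ choose open normal subgroups $K_2$ and then $K_1$ of $K$. Then choose one compact open subgroup $K'$ for all types. We make these choices so that, for $|i|\le3n$,
\begin{equation}\label{eq:K12}
 K_2\subseteq\{g\mid d_G(e,g)<\eta\},\qquad \gamma^{-i}K_1\gamma^i\subseteq K_2,\qquad \gamma^{-i}K'\gamma^i\subseteq K_1.
\end{equation}
Then $K^\sharp:=K(\gamma)K_1$ is an open subgroup of $K$.

\step{Step 2: functions on $\FS$}
Let $(C_j)$ be the family given by Theorem~\ref{thm:cover} for $2a$ and $K'$. Lemma~\ref{lem:thicken} gives thin compact neighborhoods $W_j$ of the sets $C_j^{2a}$, of order at most $48D^4$. Choose compact neighborhoods $\widehat C_j$ of $C_j$ in $\FS$ and $\delta>0$ such that $W_j$ contains the $\delta$-neighborhood of $\widehat C_j^{\,2a}$. Let $\psi_j\colon\FS\to[0,1]$ be continuous and $G$-invariant, equal to $1$ near $C_j$ and to $0$ outside $G\cdot\widehat C_j$. As in~\cite[Section~7]{BL}, put
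\[
 u_j(c):=\max_{|s|\le a}\,(1-|s|/a)\,\psi_j(\Phi_s(c)).
\]
This function is continuous and $G$-invariant, hence uniformly continuous. It vanishes outside $G\cdot\widehat C_j^{\,a}$, and it satisfies $u_j\ge\psi_j$ and $|u_j(\Phi_s(c))-u_j(c)|\le|s|/a$. Decrease $\delta$ so that $d_\FS(c,c')<\delta$ implies $|u_j(c)-u_j(c')|<\alpha/a$ for all $j$.

The sets of all $c$ that are isometric on $[-T_1,T_1]$ are closed and $G$-invariant, and they decrease to $\FS_\infty$ as $T_1\to\infty$. By cocompactness we can fix $T_1>0$ such that $\max_ju_j(c)=1$ for all such $c$, and such that $2\exp(-T_1)<\delta/2$.

\step{Step 3: the map to $\FS$}
For $T>T_1+\alpha$ put $R:=T+T_1+2a$ and define $f_0\colon X\to\FS$ by
\[
 f_0(x)(t):=\pi_{T+t}(\pi_R(x)),
\]
where $\pi_s(x):=b$ for $s\le0$. This map is $1$-Lipschitz. We claim that, for large $T$, all $x\in B_{R+L}$ and $g\in M$ satisfy
\begin{equation}\label{eq:f0}
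 d_\FS\big(\Phi_s(gf_0(x)),f_0(gx)\big)<\delta,\qquad\text{where } s:=d(b,x)-d(b,gx)\in[-\alpha,\alpha].
\end{equation}
This is the estimate of~\cite[Section~5]{BL}, and we include the argument. Let $|t|\le T_1$ and $p:=d(b,gx)-T-t$. If $p\le0$, both curves are at $gx$ at time $t$. Otherwise they are at the points at distance $p$ from $gx$ on the segments $[gx,gb]$ and $[gx,b]$. Let $l$ be the length of the shorter segment. Then $l\ge p$ and $l\ge T-T_1-\alpha$, while $p\le 2T_1+2a+L+\alpha$. By convexity the two points are at most $2\alpha p/l$ apart. This is less than $\delta/2$ for large $T$, and~\eqref{eq:window} gives the claim. Fix such a $T$.

\step{Step 4: weights}
Let $\kappa(t):=\max\{0,\min\{1,t\}\}$. For the indices $j$ of Step~2, which we call \emph{line indices}, put
\[
 w_j(x):=\kappa\big((d(b,x)-T-T_1)/a\big)\cdot u_j(f_0(x)).
\]
The type of $j$ is the type of $W_j$. Next choose a maximal family of points $x_j\in X_0$ whose orbits have pairwise distances greater than $r$. It is finite, and we index it by new indices, called \emph{point indices}. For these put
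\[
 w_j(x):=\kappa\big((R-d(b,x))/a\big)\cdot\kappa\big(2-d(x,Gx_j)/r\big).
\]
The type of a point index $j$ is $(e,K)$, where $K\in\calk_0$ belongs to $x_j$ as in Lemma~\ref{lem:r0}.

All $w_j$ are continuous and satisfy $w_j\circ\pi_R=w_j$. At each point at most $48D^4+D\le N$ of them are nonzero. If $d(b,x)\ge R-a$, then $w_j(x)=1$ for some line index, and otherwise $w_j(x)=1$ for some point index. By~\eqref{eq:f0},
\begin{equation}\label{eq:weights}
 |w_j(gx)-w_j(x)|\le3\alpha/a<\epsilon/2\qquad\text{for }x\in B_{R+L},\ g\in M.
\end{equation}

\step{Step 5: group elements}
Fix an index $j$, of type $(\gamma,K)$. Suppose that $w_j(x)>0$. Call $h\in G$ \emph{active at $x$} if $h^{-1}f_0(x)\in\widehat C_j^{\,a}$ for a line index, or if $d(x,hx_j)\le2r$ for a point index. Active elements exist, and they all lie in a compact set independent of $x$. Let $h$ be active at $x$ and $h'$ at $x'$, and consider the two cases
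\begin{enumerate}[label=(\Alph*)]
\item $g=e$ and $d(x,x')<\min\{\delta,r\}$;
\item $g\in M$, $x\in B_{R+L}$ and $x'=gx$.
\end{enumerate}
In both cases
\begin{equation}\label{eq:active}
 h'^{-1}gh\in\gamma^pK(\gamma)K'\quad\text{for some }|p|\le n.
\end{equation}
Indeed, for a point index $h'^{-1}gh$ moves $x_j$ by at most $5r\le r_0$, so it lies in $K$. For a line index both $h'^{-1}f_0(x')$ and $(gh)^{-1}f_0(x')$ lie in $W_j$, using~\eqref{eq:f0} in case~(B). Hence $h'^{-1}gh\in\Ret(W_j)$.

We now normalize active elements. If $\gamma=e$, put $i(h):=0$. Otherwise consider
\[
 \nu(g):=\max_{y\in Kb}d(b,gy)-T,
\]
which depends only on $gK$. If $h$ is active at $x$, then $c:=h^{-1}f_0(x)$ lies in $W_j$ and $\hgt_c(y)=d(b,hy)-T$. So Definition~\ref{def:thin}~\ref{thin:ht} shows that $\nu(h\gamma^i)<0$ for $-3n\le i\le-n$ and that $\nu(h\gamma^n)>0$. Let $i(h)$ be the least $i\ge-3n$ with $\nu(h\gamma^i)>0$. Then $|i(h)|\le n$.

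We claim that in case~(A)
\begin{equation}\label{eq:coset}
 h\gamma^{i(h)}K^\sharp=h'\gamma^{i(h')}K^\sharp .
\end{equation}
By~\eqref{eq:active} and~\eqref{eq:K12} we have $h\gamma^i\in h'\gamma^{p+i}K^\sharp$ for $|i|\le3n$. This settles the case $\gamma=e$. For $\gamma\ne e$ it gives $\nu(h\gamma^i)=\nu(h'\gamma^{p+i})$ in this range. Now $i(h)$ is also the least $i\ge-2n$ with $\nu(h\gamma^i)>0$, and $p-2n\in[-3n,-n]$. Hence $i(h')=p+i(h)$, which proves the claim.

Thus the coset in~\eqref{eq:coset} depends only on $x$. It is locally constant on $\{w_j>0\}$ and takes finitely many values. Fix representatives for $G/K^\sharp$, and let $g_j(x)$ be the representative of this coset. In case~(B) put $q:=p+i(h)-i(h')$, so that $|q|\le3n$. Then~\eqref{eq:active} and~\eqref{eq:K12} give
\[
 g_j(gx)^{-1}g\,g_j(x)\in K^\sharp\gamma^{-i(h')}\gamma^pK(\gamma)K'\gamma^{i(h)}K^\sharp\subseteq K^\sharp\gamma^qK^\sharp\subseteq\gamma^qK(\gamma)K_2 .
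\]
With $V_j:=V(\gamma,K)$ we conclude that, in case~(B),
\begin{equation}\label{eq:labels}
 \fold{V_j}\big(g_j(gx),g\,g_j(x)\big)<(\beta,\eta).
\end{equation}

\step{Step 6: the map $f$}
List the numbers $w_j(x)$ in decreasing order as $1=w_{(0)}(x)\ge w_{(1)}(x)\ge\dots$, continued by zeros. The functions $t_i:=w_{(i)}-w_{(i+1)}$, $0\le i\le N$, are continuous and have sum $1$. Where $t_i>0$, the set $I_i(x)$ of the $i+1$ indices with the largest weights is well defined and locally constant, and these weights are positive. Let $j_i=j_i(x)$ be the first element of $I_i(x)$ in some fixed ordering of all indices. Define
\[
 f(x):=\big[t_0(x)(g_{j_0}(x),V_{j_0}),\dots,t_N(x)(g_{j_N}(x),V_{j_N})\big].
\]
All ingredients factor through $\pi_R$, which gives~\ref{main:radial}. The $i$-th vertex is locally constant on $\{t_i>0\}$ and takes finitely many values, which gives~\ref{main:cont}.

Finally let $x\in B_{R+L}$ and $g\in M$. By~\eqref{eq:weights} we have $|t_i(gx)-t_i(x)|<\epsilon$. If one of $t_i(gx)$, $t_i(x)$ is at least $\epsilon$, then~\eqref{eq:weights} also shows that both are positive and that $I_i(gx)=I_i(x)$. Now~\eqref{eq:labels} gives~\ref{main:equiv}. \qed

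\section{A closing lemma}\label{sec:closing}

The first lemma uses only that $G$ is a td-group. It is a form of~\cite[Lemma~3.3]{CRW}, and we give a direct proof.

\begin{lemma}\label{lem:closing}
Let $g\in G$ and let $K$ be a compact open subgroup. There is an open neighborhood $O(g,K)$ of $g$ such that for every $g'\in O(g,K)$ there is $k\in K$ with
\[
 g'^{\,i}K=kg^iK\quad\text{for all }i\in\IZ.
\]
For such $k$ we have $k^{-1}g'k\in gK(g)$ and $k^{-1}K(g')k=K(g)$.
\end{lemma}

\begin{proof}
Put $x_i:=g^iK\in G/K$, and let $K_{[p,q]}$ be the pointwise stabilizer of $x_p,\dots,x_q$. The finite sets $K_{[-m,0]}\,x_1$ decrease with $m$, so they are constant from some $m$ on. Fix this $m$. Translating by $g^q$ gives
\[
 K_{[p,q]}\,x_{q+1}=K_{[q-m,q]}\,x_{q+1}\qquad\text{whenever }q-p\ge m.
\]
Let $O(g,K):=gK_{[-m,0]}$. For $g'$ in this set put $x_i':=g'^{\,i}K$. Then $x_i'=x_i$ for $-m\le i\le1$. So $w_q:=g'^{\,q}g^{-q}$ maps $x_i$ to $x_i'$ for $q-m\le i\le q+1$.

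We show by induction on $q\ge p+m$ that some $u\in G$ maps $x_i$ to $x_i'$ for $p\le i\le q$. For $q=p+m$ take $w_q$. If $u$ works for $q$, then $u^{-1}w_q\in K_{[q-m,q]}$. Hence $u^{-1}x'_{q+1}=u^{-1}w_qx_{q+1}=u'x_{q+1}$ for some $u'\in K_{[p,q]}$, and $uu'$ works for $q+1$.

The sets $\{u\mid ux_i=x_i'\text{ for }|i|\le q\}$ are therefore nonempty compact subsets of $K$, and they decrease with $q$. Take $k$ in their intersection. Then $k^{-1}g'k$ maps $x_i$ to $x_{i+1}$ for all $i$. Since $K(g)$ and $K(g')$ are the pointwise stabilizers of $(x_i)$ and $(x_i')$, the last assertion follows.
\end{proof}

We write $|g|$ for the translation length of $g$ on $X$. Neither $|g|$ nor semisimplicity changes if $X$ is replaced by a nonempty closed convex $g$-invariant subset~\cite[II.6.2]{BH}. For elements of translation length zero, the second assertion below is in~\cite[Section~6]{CM1}.

\begin{lemma}\label{lem:semisimple}
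Translation length is constant on $O(g,K)$. Every element of $G$ is elliptic, or hyperbolic of translation length greater than $r_0$.
\end{lemma}

\begin{proof}
An element $g'\in O(g,K)$ is conjugate to $gu$ with $u\in K(g)$. The isometries $g$ and $gu$ preserve the fixed set of $K(g)$ and agree on it. So $|g'|=|g|$, and $g'$ is semisimple if and only if $g$ is.

Given any $g$, choose conjugates $g_i$ of $g$ and points $x_i\in X_0$ with $d(g_ix_i,x_i)\to|g|$. After passing to a subsequence, $g_i\to g_\infty$ and $x_i\to x$. By the first part, $|g_\infty|=|g|=d(g_\infty x,x)$. Thus $g_\infty$ is semisimple. Hence so is $g_i$ for large $i$, and so is $g$. The lower bound follows from Lemma~\ref{lem:r0}.
\end{proof}

\begin{lemma}\label{lem:fixed}
For every compact set $\Omega\subseteq G$ there is a finite set $\calk(\Omega)$ of compact open subgroups such that every subset of $\Omega$ with a common fixed point in $X$ lies in a member of $\calk(\Omega)$.
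\end{lemma}

\begin{proof}
By Lemma~\ref{lem:r0} there is $R_0$ such that, for every $x\in X$, the elements moving $x$ by at most $r_0$ have a common fixed point within distance $R_0$ of $x$. Let $\Sigma\subseteq\Omega$ have a common fixed point, and let $z$ be the one nearest to $b$. Suppose that $d(b,z)>R_0+1$, and let $x\in[z,b]$ have distance $R_0+1$ from $z$. Then $z$ is also the fixed point nearest to $x$, so some $g\in\Sigma$ moves $x$ by more than $r_0$. By convexity, $d(gb,b)\ge r_0\,d(b,z)/(R_0+1)$.

Thus $z$ lies in a ball that depends only on $\Omega$. Cover this ball by finitely many translates of $X_0$, and take the corresponding conjugates of the groups in $\calk_0$.
\end{proof}

\section{Local structure}\label{sec:local}

Let $a\ge3r$. For a line $c_0$, let $Q(c_0)$ be the compact set of all lines $c$ parallel to $c_0$ with $d\big(c(0),c_0([-2a,2a])\big)\le3r$. This section proves the analogue of Theorem~\ref{thm:cover} for these sets.

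\begin{proposition}\label{prop:local}
There are $n\in\IN$ and a finite set $\calt$ of types, depending only on $a$, with the following property. For every line $c_0$ there is a finite family $(C_i)$ of compact subsets of $\FS_\infty$ such that
\begin{enumerate}
\item the sets $G\cdot C_i$ cover $Q(c_0)$;
\item the family $(C_i^a)$ has order at most $16D$;
\item each $C_i^a$ is $(n,K')$-thin of a type in $\calt$, for every compact open subgroup $K'$.
\end{enumerate}
\end{proposition}

\subsection{The parallel set}
We may assume that $c_0(0)\in X_0$. The map $c\mapsto c(0)$ identifies the set of lines parallel to $c_0$ with a closed convex subset $Y\times\IR$ of $X$, see~\cite[II.2.14]{BH}. Here $c_0=(y_0,0)$, and the flow translates the second coordinate. The stabilizer $H$ of $\ends(c_0)$ acts by $g(y,s)=(gy,s+\tau(g))$. The continuous homomorphism $\tau\colon H\to\IR$ vanishes on compact subgroups. Put $\|g\|:=d(gy_0,y_0)$ and
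\begin{align*}
 Q'&:=\{(y,s)\mid d(y,y_0)\le5r,\ |s|\le5a\},\\
 S_1&:=\{g\in H\mid \|g\|\le10r,\ |\tau(g)|\le10a\}.
\end{align*}
The set $S_1$ is compact and symmetric. An element of $G$ that maps one line parallel to $c_0$ to another lies in $H$. Hence $\Ret(Q')\subseteq S_1$.

The next lemma is an elementary statement of Margulis type; compare~\cite{Cavallucci} for a Margulis lemma for td-groups. It matters that $r$ does not depend on $a$.

\begin{lemma}\label{lem:margulis}
There is a compact open subgroup $F$ of $H$, contained in a member of $\calk_0$, such that $F$ is normal in $A:=\langle F,S_1\rangle$ and $A/F$ is finitely generated abelian.
\end{lemma}

\begin{proof}
For $s\in[r_0/2,r_0]$ let $F_s$ be generated by all $g\in\ker\tau$ with $\|g\|\le s$. Such an element moves $c_0(0)$ by $\|g\|$. So $H\cap K_*\subseteq F_s\subseteq H\cap K$ for some $K\in\calk_0$. The index of $H\cap K_*$ in $F_s$ is thus at most $m_0$, and $F_s$ increases with $s$. Among the $m_0+1$ numbers $r_0/2+ir_0/(2m_0)$, $0\le i\le m_0$, there are therefore two consecutive ones $s<s'$ with $F_s=F_{s'}=:F$.

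For $g\in S_1$ we have $gF_sg^{-1}\subseteq F_{s'}$, because $20r\le s'-s$. So $S_1$ normalizes $F$. A commutator $g$ of two elements of $S_1$ satisfies $\tau(g)=0$ and $\|g\|\le40r\le r_0/2$, so it lies in $F$. Finally, the compact set $S_1$ meets only finitely many cosets of $F$.
\end{proof}

Let $F^+\subseteq A$ be the preimage of the torsion subgroup of $A/F$. It is a compact open normal subgroup, and $A/F^+\cong\IZ^m$ for some $m$. Since the action is proper, no element of $A\setminus F^+$ is elliptic.

\begin{lemma}\label{lem:theta}
There are a homomorphism $\chi\colon A\to\IR$ and a continuous function $\theta\colon Y\to\IR$ such that $\theta(gy)=\theta(y)+\chi(g)$ for all $g\in A$ and $y\in Y$, the kernel of $\chi$ contains $F^+$, and $\ker\chi/F^+$ is trivial or infinite cyclic.
\end{lemma}

\begin{proof}
The group $A/F^+$ acts properly on the fixed set $Y^{F^+}\times\IR$, by semisimple isometries according to Lemma~\ref{lem:semisimple}. We apply the flat torus theorem~\cite[II.7.1]{BH}. The minimal set $\Min$ of this action is nonempty, closed and convex, and splits as $Y'\times\IR^m$. The group acts trivially on $Y'$ and by a lattice of translations on $\IR^m$. Write $\lambda(g)\in\IR^m$ for the translation vector of $g\in A$.

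The isometries $\Phi_t$ commute with $A$, so they preserve $\Min$ and its splitting. On $\IR^m$ they commute with a lattice, so they act there as translations by $tv$ for some $v\in\IR^m$. Let $p\colon Y\times\IR\to\Min\to\IR^m$ be the nearest point projection followed by the projection to the factor. Then $p(gx)=p(x)+\lambda(g)$ and $p(\Phi_t(x))=p(x)+tv$.

Choose a linear form $\omega$ on $\IR^m$ that vanishes on $v$, but on none of the countably many vectors in $\lambda(A)\setminus\IR v$. Then $\omega\circ p$ is invariant under the flow, so it defines a function $\theta$ on $Y$. Put $\chi:=\omega\circ\lambda$. We have $\ker\chi/F^+\cong\lambda(A)\cap\IR v$, which is a discrete subgroup of $\IR v$.
\end{proof}

\subsection{Finitely many types}
Put $S:=S_1\cap\ker\chi$.

\begin{lemma}\label{lem:types}
There are $n\in\IN$ and a finite set $\calt$ of types, independent of $c_0$, such that for some $(\gamma_0,K)\in\calt$ and $k\in K$ the following holds.
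\begin{enumerate}
\item $k^{-1}Sk\subseteq\bigcup_{|i|\le n}\gamma_0^iK(\gamma_0)$.
\item If $\gamma_0\neq e$, $c\in Q'$ and $y\in Kb$, then $\hgt_c(k\gamma_0^iy)$ is negative for $i\le-n$ and positive for $i\ge n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Elements of $S_1$ move $c_0(0)\in X_0$ by at most $10(a+r)$. So $S_1\cup F$ lies in a compact set $\Omega_1$ that depends only on $a$. If $S\subseteq F^+$, then $S$ lies in some $K\in\calk(\Omega_1)$ by Lemma~\ref{lem:fixed}, and we use the type $(e,K)$ with $k=e$.

Otherwise $\langle S\rangle F^+/F^+$ is infinite cyclic. Let $\gamma\in\langle S\rangle$ represent a generator with $\tau(\gamma)\ge0$. Then $\gamma$ is hyperbolic. For $s\in S$ define $n_s\in\IZ$ by $s\in\gamma^{n_s}F^+$. Restricting to the fixed set of $F^+$ shows that $|s|=|n_s|\,|\gamma|$. Hence $|n_s|\le n_0:=\lceil10(a+r)/r_0\rceil$ by Lemma~\ref{lem:semisimple}. The integers $n_s$ generate $\IZ$, and $[-n_0,n_0]\cap\IZ$ has only finitely many subsets. So we can choose $\gamma$ to be a word in $S$ whose length is bounded in terms of $n_0$. Then $\gamma$ and the set
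\[
 \Sigma:=F\cup\{\gamma^{-n_s}s\mid s\in S\}\subseteq F^+
\]
lie in a compact set $\Omega_2$ that depends only on $a$.

By Lemma~\ref{lem:fixed}, $\Sigma$ lies in some $K\in\calk(\Omega_2)$. The group $\langle\Sigma\rangle$ contains $F$, so it is normal in $A$. Hence it lies in $K(\gamma)$, and $s\in\gamma^{n_s}K(\gamma)$ for all $s\in S$.

For each $K\in\calk(\Omega_2)$ fix a finite cover of $\Omega_2$ by sets $O(\gamma_0,K)$. Let $\calt$ consist of the resulting pairs $(\gamma_0,K)$ with $\gamma_0$ hyperbolic, and of the pairs $(e,K)$ with $K\in\calk(\Omega_1)$. By Lemma~\ref{lem:semisimple}, our $\gamma$ lies in $O(\gamma_0,K)$ for some $(\gamma_0,K)\in\calt$ with $\gamma_0$ hyperbolic. Lemma~\ref{lem:closing} gives $k\in K$ with $\gamma^iK=k\gamma_0^iK$ and $k^{-1}\gamma^iK(\gamma)k=\gamma_0^iK(\gamma_0)$ for all $i$. This proves~(i) for any $n\ge n_0$.

For~(ii), pick $s\in S$ with $n_s\ne0$. It moves $c_0(0)$ by more than $r_0$, and $\|s\|\le10r\le r_0/2$. So $|\tau(s)|\ge r_0/2$, and therefore $\tau(\gamma)\ge r_0/(2n_0)$. For $c=(y',s')\in Q'$ we have
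\[
 \hgt_c(\gamma^ic_0(0))=i\tau(\gamma)-s',\qquad |s'|\le5a.
\]
For $y\in Kb$ the point $k\gamma_0^iy$ lies in $\gamma^iKb$. So it is within distance $\Delta$ of $\gamma^ic_0(0)$, where $\Delta$ bounds the diameters of the sets $X_0\cup Kb$ for $K\in\calk(\Omega_2)$. Any $n\ge n_0$ with $nr_0/(2n_0)>5a+\Delta$ will do.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:local}}
The homomorphism $\chi$ takes finitely many values on $S_1$. Choose $\mu>0$ such that $\mu|\chi(g)|>4$ for all $g\in S_1\setminus S$. On $Y\times\IR$ consider the $A$-invariant metric
\[
 \rho\big((y,s),(y',s')\big):=\max\big\{d(y,y')/r,\ |s-s'|/a,\ \mu|\theta(y)-\theta(y')|\big\}.
\]
A closed $\rho$-ball of radius $2$ is a union of $D\cdot4\cdot4$ sets of $\rho$-diameter at most $1$.

Choose a maximal family of points $c_i\in Q(c_0)$ such that $\rho(gc_i,c_{i'})>1$ for all $g\in A$ and $i\ne i'$. It is finite. Let $C_i$ be the closed $\rho$-ball of radius $1$ about $c_i$. By maximality, the sets $A\cdot C_i$ cover $Q(c_0)$. The set $C_i^a$ lies in the $\rho$-ball of radius $2$ about $c_i$. This ball lies in $Q'$, because $3r\le a$.

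Suppose that $c\in g_iC_i^a$ for all $i$ in some set $I$. After a translation we may assume that $c\in Q'$. Then $g_i\in\Ret(Q')\subseteq A$. The points $g_ic_i$, $i\in I$, are within $\rho$-distance $2$ of $c$ and have pairwise $\rho$-distances greater than $1$. So $|I|\le16D$.

If $g\in\Ret(C_i^a)$, then $g\in S_1$ and $\mu|\chi(g)|\le\rho(gc_i,c_i)\le4$, so $g\in S$. By Lemma~\ref{lem:types} the sets $k^{-1}C_i^a$ are $(n,K')$-thin of type $(\gamma_0,K)$ for every $K'$. The family $(k^{-1}C_i)$ has all the required properties. \qed

\section{Dimension of long thin covers}\label{sec:dimension}

For $x\in X$ and $\xi=(\xi_-,\xi_+)\in Z$ define $\sigma_{x,\xi}\colon\IR\to X$ by requiring that $t\mapsto\sigma_{x,\xi}(\pm t)$, $t\ge0$, is the ray from $x$ to $\xi_\pm$. The point $\sigma_{x,\xi}(t)$ depends continuously on $(x,\xi,t)$ and is $1$-Lipschitz in $x$.

\subsection{Decomposing the space of endpoints}
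We use standard facts on the dimension of separable metrizable spaces: the coincidence of covering and inductive dimension, the countable closed sum theorem, the separation theorem for zero-dimensional subspaces, and the invariance of dimension under open surjections with finite fibers. See~\cite[1.7.7, 1.5.3, 1.2.11, 1.12.7]{Engelking}. We write $\bd$ for the topological boundary.

\begin{lemma}\label{lem:decomposition}
The space $Z$ is a union of $D^2$ $G$-invariant subsets $Z_i$ with the following property. Given $i$, a point $\xi\in Z$, a neighborhood $O$ of $\xi$ and a compact open subgroup $K$, there is an open neighborhood $O'\subseteq O$ of $\xi$ that is invariant under an open subgroup of $K$ and satisfies $\bd O'\cap Z_i=\emptyset$.
\end{lemma}

\begin{proof}
If $E\subseteq Z$ is invariant under some compact open subgroup $K$, put $\dim_GE:=\dim K\backslash E$. For $K'\subseteq K$ open, the map $K'\backslash E\to K\backslash E$ is an open surjection with finite fibers. So $\dim_GE$ does not depend on $K$, and $\dim_GgE=\dim_GE$ for $g\in G$.

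We first show that $\dim_GZ<D^2$, following~\cite{Swenson}. Let $K$ fix $o\in X$, and give $X\times X$ the maximum metric. In $K\backslash(X\times X)$ choose a maximal set of points with pairwise distances greater than $r$. The open $2r$-balls about them form a cover, and each point lies in at most $D^2$ of them. Pull this cover back to $K\backslash Z$ along $\xi\mapsto(\sigma_{o,\xi}(-T),\sigma_{o,\xi}(T))$. The formula
\[
 \int_\IR d(\sigma_{o,\xi}(t),\sigma_{o,\zeta}(t))\exp(-|t|)\,dt
\]
defines a $K$-invariant metric on the compact space $Z$. Two rays from $o$ that are less than $4r$ apart at time $T$ are at most $4rt/T$ apart at time $t\le T$. So the mesh of the pulled back cover tends to $0$ as $T\to\infty$, and $\dim_GZ<D^2$.

Next let $E\subseteq Z$ be $G$-invariant with $\dim_GE\le m$, where $m\ge0$. Choose a countable basis of $K\backslash E$ whose members have boundaries of dimension less than $m$. Let $E_1,E_2,\dots\subseteq E$ be the preimages of these boundaries, and put $E':=\bigcup_lG\cdot E_l$. Each set $KgE_l$ is a finite union of translates of $E_l$. These translates are closed in $E$ and invariant under a common compact open subgroup. So $\dim_GKgE_l<m$ by the sum theorem. There are only countably many sets $KgE_l$, so $\dim_GE'<m$ as well. The boundaries of the basis miss $K\backslash(E\setminus E')$, so $\dim_G(E\setminus E')\le0$. By induction, $Z$ is a union of $D^2$ invariant sets $Z_i$ with $\dim_GZ_i\le0$.

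Finally, given $\xi$, $O$ and $K$, shrink $K$ so that $K\xi$ lies in the interior of $O$. Then $O$ contains a $K$-invariant open neighborhood of $\xi$. Apply the separation theorem to the subspace $K\backslash Z_i$ of $K\backslash Z$ and take the preimage.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}
Take $n$ and $\calt$ from Proposition~\ref{prop:local}, and let $K'$ be given. For a line $c$, enlarge the sets of that proposition slightly inside $\FS_\infty$, using Lemma~\ref{lem:thicken} and continuity of the flow. This gives a finite family $\calc(c)$ of compact subsets of $\FS_\infty$ such that the sets $C^a$, $C\in\calc(c)$, are $(n,K')$-thin of types in $\calt$ and have order at most $16D$, and such that
\[
 \caln(c):=\bigcup_{C\in\calc(c)}G\cdot C
\]
is a neighborhood of $Q(c)$ in $\FS_\infty$.

Call a line $c$ \emph{aligned} with $\xi\in Z$ if $d(\sigma_{c(s),\xi}(t),c(s+t))<r/2$ for all $|s|,|t|\le3a$. This condition is open and $G$-invariant, and it holds for $\xi=\ends(c)$. If $c$ and $c'$ are both aligned with $\xi$, then
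\begin{equation}\label{eq:aligned}
 d(c(s+t),c'(s'+t))<d(c(s),c'(s'))+r\qquad\text{for }|s|,|s'|,|t|\le3a.
\end{equation}
We say that two lines $c,c'$ \emph{conflict} if $d\big(c([-a,a]),c'([-a,a])\big)\le r$.

\step{Step 1: selecting lines}
Fix one of the sets $Z_i$. For each line $c$, Lemma~\ref{lem:decomposition} provides a compact open subgroup $K_c$ and a $K_c$-invariant open neighborhood $O_c$ of $\ends(c)$ such that
\begin{enumerate}[label=(\alph*)]
\item $K_c$ moves $c(0)$ by less than $r/2$;
\item $c$ is aligned with every $\xi\in O_c$;
\item\label{sel:N} every line $c'$ with $\ends(c')\in O_c$ and $d\big(c'(0),c([-2a,2a])\big)\le3r$ lies in $\caln(c)$;
\item $\bd O_c\cap Z_i=\emptyset$.
\end{enumerate}
Here~\ref{sel:N} holds for all small enough $O_c$, because the lines satisfying its second condition form a compact set. By cocompactness there are lines $c_1,\dots,c_m$ such that the translates of the open sets
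\[
 \{c\mid d(c(0),c_j(0))<r/2,\ \ends(c)\in O_{c_j}\}
\]
cover $\FS_\infty$. Define $\Sigma_j\subseteq Z$ recursively by
\[
 \Sigma_j:=O_{c_j}\setminus\bigcup\big\{g\Sigma_l\;\big|\; l<j,\ gc_l\text{ conflicts with a line in }K_{c_j}c_j\big\}.
\]
The elements $g$ that occur form a compact set, invariant under left multiplication by $K_{c_j}$. It follows by induction that the union has finitely many distinct terms, that $\Sigma_j$ is $K_{c_j}$-invariant, and that $\bd\Sigma_j\cap Z_i=\emptyset$. By construction,
\begin{equation}\label{eq:noconflict}
 \text{if } g\Sigma_j\cap g'\Sigma_l\neq\emptyset\text{ and }j\ne l,\text{ then }gc_j\text{ and }g'c_l\text{ do not conflict.}
\end{equation}
Consider the open subsets of $\FS_\infty$
\[
 U_j:=\big\{c\;\big|\;\ends(c)\in\interior\Sigma_j,\ d\big(c(0),c_j([-2a,2a])\big)<3r\big\}.
\]
By~\ref{sel:N} we have $U_j\subseteq\caln(c_j)$.

\step{Step 2: the sets $G\cdot U_j$ contain every line $c$ with $\xi:=\ends(c)\in Z_i$}
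We may assume that $d(c(0),c_j(0))<r/2$ and $\xi\in O_{c_j}$ for some $j$. If $\xi\in\Sigma_j$, then $\xi\in\interior\Sigma_j$ and $c\in U_j$. Otherwise $\xi\in g\Sigma_l$, where $l<j$ and $c':=gc_l$ conflicts with some $c''\in K_{c_j}c_j$. Both $c'$ and $c''$ are aligned with $\xi$, and $d(c''(s),c'(s'))\le r$ for some $s,s'\in[-a,a]$. By~\eqref{eq:aligned} we have $d(c''(0),c'(s'-s))<2r$. Since $d(c(0),c''(0))<r$ and $\xi\in g\interior\Sigma_l$, we get $c\in gU_l$.

\step{Step 3: the family $(U_j^a)$ has order at most $3D$}
Suppose that $c\in g_jU_j^a$ for all $j$ in some set $I$, and put $c_j':=g_jc_j$. Then $\ends(c)\in g_j\Sigma_j$, so $c$ and all $c_j'$ are aligned with $\ends(c)$. There are $|t_j|\le a$ and $|s_j|\le2a$ with $d(c(t_j),c_j'(s_j))<3r$. Choose $p_j\in\{-2a,0,2a\}$ with $|s_j+p_j-t_j|\le a$. By~\eqref{eq:aligned}, the point $c_j'(s_j+p_j-t_j)$ is within distance $4r$ of $c(p_j)$. By~\eqref{eq:noconflict}, these points have pairwise distances greater than $r$. So each of the three values of $p_j$ occurs at most $D$ times, and $|I|\le3D$.

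\step{Step 4: conclusion}
Carry out this construction for each of the $D^2$ sets $Z_i$, and collect the results. We get finitely many lines $c_j$ and open sets $U_j\subseteq\caln(c_j)$ such that the sets $G\cdot U_j$ cover $\FS_\infty$ and $(U_j^a)$ has order at most $3D^3$. By cocompactness there are compact sets $E_j\subseteq U_j$ such that the closed sets $G\cdot E_j$ still cover $\FS_\infty$. Consider the compact sets
\[
 C\cap G\cdot E_j,\qquad C\in\calc(c_j).
\]
Their translates cover $\FS_\infty$, because $G\cdot E_j\subseteq\caln(c_j)$. The set $(C\cap G\cdot E_j)^a$ lies in both $C^a$ and $G\cdot U_j^a$. So these sets are $(n,K')$-thin of types in $\calt$, and they have order at most $3D^3\cdot16D=48D^4$. \qed

\smallskip
This completes the proof of Theorem~\ref{thm:main}.

\section{Back to the discrete case}\label{sec:discrete}

Let $G=\Gamma$ be discrete, and take $\eta$ so small that $d_G(e,g)<\eta$ implies $g=e$. Let $\bar f$ be the composite of the map $f$ from Theorem~\ref{thm:main} with the projection to the join of $N+1$ copies of $\coprod_{V\in\calv}\Gamma/V$. This join is an $N$-dimensional $\Gamma$-simplicial complex with virtually cyclic stabilizers. The map $\bar f$ is continuous, and for the $\ell^\infty$-metric $d^\infty$ we have
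\begin{equation}\label{eq:discrete}
 \bar f\circ\pi_R=\bar f,\qquad d^\infty(\bar f(gx),g\bar f(x))<\epsilon\quad\text{for }x\in B_{R+L},\ g\in M.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
We use the criterion of~\cite[Section~5, Definition~5.4]{BKW}. It says that $\Gamma$ satisfies the K-theoretic Farrell--Jones conjecture with coefficients, relative to a family $\calf$, if there are
\begin{itemize}
\item homotopy coherent $\Gamma$-actions $\Psi_m$ on compact absolute retracts $Y_m$,
\item $\Gamma$-simplicial complexes $W_m$ of uniformly bounded dimension with stabilizers in $\calf$, and
\item continuous maps $f_m\colon Y_m\to W_m$,
\end{itemize}
such that for all $g_0,\dots,g_k\in\Gamma$ the $\ell^1$-distance between
\[
 f_m\big(\Psi_m(g_k,t_k,\dots,t_1,g_0,y)\big)\quad\text{and}\quad g_k\cdots g_0f_m(y)
\]
tends to $0$ as $m\to\infty$, uniformly in $t_i\in[0,1]$ and $y\in Y_m$. No bound on the dimension of $Y_m$ is required.

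The ball $B_R$ is a compact $\CAT(0)$-space, hence an absolute retract~\cite{Kramer}. Let $H_t(x)$ be the point of $[\pi_R(x),x]$ at distance $t\,d(\pi_R(x),x)$ from $\pi_R(x)$. Then $H_0=\pi_R$, $H_1=\mathrm{id}$ and $H_tH_{t'}=H_{tt'}$, and $H_t$ fixes $B_R$. As in~\cite{Wegner}, the formula
\[
 \Psi(g_k,t_k,\dots,t_1,g_0,x):=\pi_R\,g_kH_{t_k}g_{k-1}\cdots H_{t_1}g_0\,x
\]
defines a homotopy coherent action on $B_R$. Suppose that all $g_i$ lie in $M$ and that $L\ge(k+1)\max_{g\in M}d(gb,b)$. Then all intermediate points in this formula lie in $B_{R+L}$. Since $\bar f\circ H_t=\bar f$, it follows from~\eqref{eq:discrete} that
\[
 d^\infty\big(\bar f(\Psi(g_k,t_k,\dots,t_1,g_0,x)),\,g_k\cdots g_0\bar f(x)\big)<(k+1)\epsilon .
\]
The $\ell^1$-distance is at most $2(N+1)$ times as large. Now let finite sets $M_m$ exhaust $\Gamma$, and take $\epsilon=1/m$ and $L>m\max_{g\in M_m}d(gb,b)$. The criterion applies to the family of virtually cyclic subgroups. Finally, the wreath product of $\Gamma$ with a finite group acts properly and cocompactly on a finite power of $X$, so the same argument applies to it.
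\end{proof}

\begin{example}[Cocompactness is needed]\label{ex:cusp}
Let $\Gamma=\IZ^2$ act properly on the upper half space model $\IR^2\times\IR_{>0}$ of hyperbolic $3$-space by horizontal translations, and let $b=(0,1)$. Suppose that the conclusion of Theorem~\ref{thm:main} holds. Let $M$ consist of the two standard generators and their squares, and take $\epsilon=1/(2N+2)$ and $L=2$. Put $x=(0,h)$ and $x'=(0,h')$, where $h=\exp(R+1)$ and $h'^2=2h^2-3$. Both points lie in $B_{R+2}$, and $\pi_R(x)=\pi_R(x')$.

Let $g$ be a standard generator. The points $gx$ and $g^2x'$ lie outside $B_R$ on one ray from $b$, namely on the semicircle whose center is $h^2/2$ times the translation vector of $g$. So $\bar f(gx)=\bar f(g^2x')$, and~\eqref{eq:discrete} gives $d^\infty(g\bar f(x),g^2\bar f(x))<1/(N+1)$. Some vertex has weight at least $1/(N+1)$ in $\bar f(x)$. As $\Gamma$ preserves the factors of the join, both generators fix this vertex. This is impossible, because its stabilizer is cyclic.
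\end{example}

\appendix

\section{The assumption on the flow space}

Here we prove Theorem~\ref{thm:assumption}, so the action is now smooth. For $\ell\in\IN$ let $\Per_\ell:=\{c\in\FS\mid\tau_c\le\ell\}$. Elements of $\Per_\ell$ are lines. The amounts by which $V_c$ translates a line $c$ form a subgroup of $\IR$, and this subgroup misses $(0,r_0]$ by Lemma~\ref{lem:r0}. So for $c\in\Per_\ell$, the group $V_c$ is generated by elements that translate $c$ by at most $\ell$. By properness, $\Per_\ell$ is closed. A \emph{parallel class} is the set of all lines parallel to a given line; it is closed in $\FS$.

\begin{lemma}\label{lem:periodic}\
\begin{enumerate}
\item\label{per:open} If $P$ is a parallel class and $O\subseteq\FS$ is open, then $O\cap P\cap\Per_\ell$ has open image in $G\backslash\Per_\ell$.
\item\label{per:rigid} If $c\in\Per_\ell$ is parallel and sufficiently close to a given line $c_0$, then $V_c\subseteq V_{c_0}$.
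\end{enumerate}
\end{lemma}

\begin{proof}
\ref{per:open} Let $c_0\in O\cap P\cap\Per_\ell$, and let $c_j\to c_0$ in $\Per_\ell$. It suffices to show that some $c_j$ has a translate in $O\cap P$. Choose a compact open subgroup $K$ and a neighborhood $U$ of $c_0$ with $KU\subseteq O$. We have $g_jc_j=\Phi_{t_j}(c_j)$ with $g_j\in G$ and $t_j\in[r_0,\ell]$. After passing to a subsequence, $g_j\to g$ and $t_j\to t$, and $gc_0=\Phi_t(c_0)$. For large $j$, Lemma~\ref{lem:closing} gives $k_j\in K$ with $g_j^iK=k_jg^iK$ for all $i$. So $d(c_j(it_j),k_jc_0(it))$ is bounded for $i\in\IZ$. Hence $k_j^{-1}c_j$ is parallel to $c_0$, and it lies in $O$ for large $j$.

\ref{per:rigid} Let $gc=\Phi_t(c)$ with $|t|\le\ell$. Then $gc_0$ is parallel to $c_0$, and $d(gc_0(0),c_0(t))\le2d(c(0),c_0(0))$. Since the action is smooth and proper, the orbit $Gc_0(0)$ meets bounded sets in finite sets. So if $c$ is close enough to $c_0$, depending only on $c_0$ and $\ell$, then $gc_0(0)$ lies on $c_0$. This gives $g\in V_{c_0}$, and such elements $g$ generate $V_c$.
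\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:assumption}]
We construct relatively compact open sets $O_0,O_1,\dots$ in $\FS$ with $\overline{O_m}\subseteq O_{m-1}$, and finite unions of parallel classes $P_1\subseteq P_2\subseteq\dots$, such that
\begin{enumerate}[label=(\alph*)]
\item\label{app:a} every orbit in $\FS$ meets $O_m$;
\item\label{app:b} for $1\le\ell\le m$, every orbit in $\Per_\ell$ meets $O_m\cap P_\ell$;
\item\label{app:c} for $1\le\ell\le m$, the set $O_m\cap\Per_\ell$ lies in the $1/m$-neighborhood of $P_\ell$.
\end{enumerate}
Start with any $O_0$ satisfying~\ref{app:a}, and suppose that stage $m-1$ is complete. By Lemma~\ref{lem:periodic}~\ref{per:open} and compactness of $G\backslash\Per_m$, we can choose $P_m$ so that every orbit in $\Per_m$ meets $O_{m-1}\cap P_m$. Let $O'$ be obtained from $O_{m-1}$ by removing the closed sets
\[
 \{c\in\Per_\ell\mid d_\FS(c,P_\ell)\ge1/m\},\qquad 1\le\ell\le m.
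\]
Then $O'$ satisfies~\ref{app:c}. Orbits outside $\Per_m$ are not affected. For an orbit in $\Per_m$, let $\ell_0$ be least such that it lies in $\Per_{\ell_0}$. The orbit has a point in $O_{m-1}\cap P_{\ell_0}$. This point lies in $P_\ell$ for $\ell\ge\ell_0$, and outside $\Per_\ell$ for $\ell<\ell_0$, so it is not removed. Thus $O'$ satisfies~\ref{app:a} and~\ref{app:b}.

Exhaust $O'$ by an increasing sequence of open sets with closure in $O'$. By Lemma~\ref{lem:periodic}~\ref{per:open} and cocompactness, one of them still satisfies~\ref{app:a} and~\ref{app:b}. We take it as $O_m$.

Put $\FS_0:=\bigcap_m\overline{O_m}$. Orbits are closed, so~\ref{app:a} and compactness give $G\cdot\FS_0=\FS$. By~\ref{app:c} we have $\FS_0\cap\Per_\ell\subseteq P_\ell$ for all $\ell$. Now let $c_0\in\FS_0$ and $\ell\in\IN$. If $c_0\notin\Per_\ell$, take $U:=\FS_0\setminus\Per_\ell$. Otherwise choose $U$ so small that it misses the finitely many parallel classes in $P_\ell$ not containing $c_0$. Then every $c\in U\cap\Per_\ell$ is parallel to $c_0$. After shrinking $U$, Lemma~\ref{lem:periodic}~\ref{per:rigid} gives $V_c\subseteq V_{c_0}$.
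\end{proof}

\end{document}
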